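# Unitarity Limits on Radion-Higgs Mixing in 2HDMs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the custodial Randall-Sundrum model with two Higgs doublets on the TeV brane and a curvature coupling $\xi_{ab}\mathcal R\,\Phi_a^\dagger\Phi_b$. We show that tree-level unitarity confines the whole matrix $\xi_{ab}$ to a neighbourhood of its conformal value. The high-energy scattering matrix of all the scalars is diagonalized to all orders in the mixing. For a radion scale and a perturbativity scale of 3 TeV, less than 1.3% of the previously scanned range of couplings survives. With a second doublet, Kaluza-Klein gauge boson and graviton exchange cannot remove the limit. A further bound holds at finite energy for every custodial potential. We then bound the coupling sum rules and the radion content of the 125 GeV boson, and show that the $b\bar b/ZZ$ ratio does not in general distinguish the radion from a heavy Higgs.

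## 1 Introduction

Randall and Sundrum (RS) explained the smallness of the weak scale by the redshift between two branes bounding a slice of $AdS_5$ [1]. When the gauge fields propagate in the bulk, a custodial $SU(2)_L\times SU(2)_R$ symmetry allows Kaluza-Klein (KK) masses as low as about 3 TeV [2]. The distance between the branes can be stabilized by a bulk scalar [3]. Its fluctuation, the radion, is then expected to be the lightest new particle.

A Higgs doublet on the TeV brane can couple to the induced curvature with a coefficient $\xi$. Giudice, Rattazzi and Wells [4] and Csáki, Graesser and Kribs [5] showed that this term mixes the Higgs with the radion. Coupling sum rules were studied in [6] and precision observables in [5, 7].

Merchand, Sher and Thrasher (MST) [8] extended the analysis to the two-Higgs-doublet model (2HDM), where $\xi$ is a matrix. They excluded ghosts, evaluated $S$ and $T$, and scanned $-4\le\xi_{ab}\le4$ against LHC data. Their strongest limit from heavy scalar searches was $|K_h|,|K_H|<4$ on the two kinetic mixing parameters. They also proposed a sum rule and the ratio $\Gamma(b\bar b)/\Gamma(ZZ)$ as tests of the model. Unitarity was not imposed.

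The closest earlier unitarity result is that of Han, Kribs and McElrath (HKM) [9]. From $W_L^+W_L^-$ scattering with one doublet they found $|\xi|\lesssim2.7$, neglecting KK modes. KK gravitons were included, without mixing, in [10]. The coupled-channel method of [11] has been applied to 2HDMs with general dimension-six derivative operators [12, 13]. At lowest order in the inverse radion scale, radion exchange is a particular interaction of that kind. Non-minimal couplings to four-dimensional gravity were treated in [14].

In this work we obtain three limits on the full matrix $\xi_{ab}$.

- The first is the complete coupled-channel bound. It lowers the scale of unitarity violation found by HKM by $\sqrt3$ for one doublet, and by $\sqrt7$ for two doublets with a common $\xi$. It also constrains the two entries that $WW$ scattering leaves free.
- The second is independent of the masses and couplings of the KK gauge bosons and gravitons.
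- The third holds for every custodial potential, with no expansion in the scalar masses.

The model is described in section 2, and section 3 puts the mixing in a convenient exact form. The three limits and their consequences are derived in section 4. Appendix A contains the finite-energy amplitude.

## 2 Model Description

### 2.1 The Custodial RS Model and the Radion

We use the model of [8], with $AdS$ curvature $k$ and $ky_c\approx37$. After the constant warp factor is absorbed, the metric on the TeV brane is $\Omega^2(x)$ times the flat one. The radion $\chi=\Lambda\Omega$ has a canonical kinetic term [3] and a stabilizing potential $V_r$, with $\langle\chi\rangle=\Lambda$ and $V_r''=m_r^2>0$. We write $\gamma=v/\Lambda$ with $v=246$ GeV.

As in [8], we omit higher-dimension brane operators. We also omit the excitations of the stabilizing scalar, whose couplings are suppressed by the backreaction [5]. KK gauge bosons and gravitons are included in section 4.2.

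### 2.2 The Higgs Doublets

Write the doublets as real fields $\phi_{aI}$, where $a$ labels the doublet and $I=1,\dots,4$. Custodial symmetry acts as $O(4)$ on $I$. It makes $\xi_{ab}$ real and symmetric, and makes the potential $V$ a function of the products $\sum_I\phi_{aI}\phi_{bI}$. No $Z_2$ symmetry is needed below.

We use the Higgs basis, $\langle\phi\rangle=ve$, where $e$ is the unit vector with $a=1$, $I=4$. The components $I=1,2,3$ form two triplets. These are the Goldstone bosons $\pi_1$ and the states $\pi_2=(H^\pm,A)$, of common mass $m_A$. The components $I=4$ are the CP-even scalars, with unmixed mass matrix $M^2>0$. A constant in $V$ can be moved into $V_r$, so we set $V(ve)=0$. The Lagrangian is

$$
\mathcal L=\tfrac12(\partial\chi)^2-V_r+\tfrac12\Omega^2(D\phi)^2-\Omega^4V(\phi)-3\,\Omega\Box\Omega\;\phi^T\xi\phi . \tag{2.1}
$$

## 3 Two Higgs-radion Mixing

Let $\varphi=\Omega\phi$. Up to a total derivative, $\Omega^2(D\phi)^2=(D\varphi)^2+\varphi^2\,\Box\Omega/\Omega$. Hence

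$$
\mathcal L=\tfrac12(\partial\chi)^2+\tfrac12(D\varphi)^2+\frac{\Box\chi}{2\chi}\,\varphi^T\eta\,\varphi-W,\qquad \eta\equiv1-6\xi , \tag{3.1}
$$

where $W=V_r+\Omega^4V$ contains no derivatives. The matrix $\eta$ measures the departure from conformal coupling.

Now put $\psi=\varphi-\gamma\chi e$, which vanishes in the vacuum. Then, exactly,

$$
\frac{\varphi^T\eta\varphi}{\chi}=\gamma^2\eta_{11}\chi+2\gamma\,e^T\eta\psi+\frac{\psi^T\eta\psi}{\chi}.
$$

The first two terms only change the kinetic matrix. Completing the square, with the gauge fields suppressed, gives

$$
\mathcal L=\tfrac12(\partial\theta_0)^2+\tfrac12(\partial\theta)^2+\frac{\Box\chi}{2\chi}\,\psi^T\eta\,\psi-W , \tag{3.2}
$$

where

$$
\theta_0=Z\,\delta\chi,\qquad \theta=\psi+w\,\theta_0,\qquad w=\frac{6\gamma}{Z}\,\xi e,\qquad Z^2=1+\gamma^2e^T(\eta-\eta^2)e . \tag{3.3}
$$

Every derivative interaction of the scalars is contained in one term of (3.2).

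Absence of ghosts requires $Z^2>0$. Since $\eta-\eta^2\le1/4$, we also have $Z^2\le1+\gamma^2/4$. The parameters of [8] are $K_r=\xi_{11}$ and $K_h^2+K_H^2=4|\xi e|^2$. They do not involve the Higgs-basis entry $\xi_{22}$, so the ghost condition leaves that entry free.

The CP-even mass terms are

$$
W\supset\frac{m_r^2}{2Z^2}\,\theta_0^2+\tfrac12(\theta-w\theta_0)^TM^2(\theta-w\theta_0). \tag{3.4}
$$

An orthogonal rotation of $(\theta_0,\theta)$ gives three eigenstates $S_i$ with masses $m_i$. We define

$$
\delta\chi=\sum_id_iS_i,\qquad \delta\varphi_{a4}=\sum_i\kappa_a^iS_i .
$$

By orthogonality, $\sum_id_i^2=1/Z^2$.

## 4 Model Predictions

We work at tree level and use the equivalence theorem [11], neglecting the Standard Model (SM) gauge couplings. Partial waves between normalized two-particle states must obey $|\mathrm{Re}\,a_\ell|\le1/2$. We impose this up to an energy $E$. A violation means that perturbation theory fails below $E$, or that further interactions are needed there. For numerical examples we take $E=3$ TeV, the lowest KK scale considered in [8].

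### 4.1 Constraints From Coupled Channels

Collect $(\theta_0,\theta)$ into a vector $\Theta$, and define the symmetric matrix $B$ by $\psi^T\eta\psi=\Theta^TB\,\Theta$.

The operator $\Box\chi$ gives a squared mass when it acts on an external leg. A four-point amplitude can therefore grow with energy only if $\Box\chi$ acts on the internal line at both ends of an exchange diagram. The $\chi$ propagator tends to $i/(Z^2p^2)$. The growing terms, for all scalars and to all orders in $\gamma$, are thus

$$
\mathcal A(ij\to kl)=-\frac{s\,B_{ij}B_{kl}+t\,B_{ik}B_{jl}+u\,B_{il}B_{jk}}{\Lambda^2Z^2}. \tag{4.1}
$$

The remaining terms are constant or decrease with energy. We restore them in the next two subsections. For $W_L^+W_L^-$ scattering, (4.1) reproduces the leading term of HKM, $a_0=-\eta_{11}^2s/(32\pi\Lambda^2Z^2)$.

An $s$-wave state is a symmetric matrix $X$ with $\mathrm{tr}X^2=1$, and a $p$-wave state is an antisymmetric one. The angular averages of $t$ and $u$ are $-s/2$, and $t-u$ is $s$ times the cosine of the scattering angle. Hence

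$$
a_0X=-x\,\big[B\,\mathrm{tr}(BX)-BXB\big],\qquad a_1X=-\frac x3\,BXB,\qquad x\equiv\frac{s}{32\pi\Lambda^2Z^2}. \tag{4.2}
$$

Higher waves vanish.

Let $h_i$ be the eigenvalues of $B$. Since $\psi=\theta-w\theta_0$, the nonzero ones are those of $\eta$, three times each, and those of $\eta(1+ww^T)$, once each.

In the eigenbasis of $B$, the off-diagonal $X$ are eigenstates of $a_0$ with eigenvalues $xh_ih_j$. On diagonal $X$, the operator $-a_0/x$ acts as the matrix $h_ih_j(1-\delta_{ij})$. For $\eta\ne0$ this has the eigenvector $h_i/(\mu+h_i^2)$, whose eigenvalue $\mu$ is the positive root of

$$
\sum_i\frac{h_i^2}{\mu+h_i^2}=1 . \tag{4.3}
$$

Changing the signs of basis vectors makes the matrix nonnegative and the eigenvector positive. By the Perron-Frobenius theorem, $\mu$ is the spectral radius. In particular $\mu\ge|h_ih_j|$ for $i\ne j$, so $\mu$ dominates every other channel. All the partial waves of (4.1) are therefore unitary up to $E$ **if and only if**

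$$
\mu\le16\pi\Lambda^2Z^2/E^2 . \tag{4.4}
$$

A simpler necessary condition follows from states with no $\theta_0$ component. On these states $B=\eta\otimes1_4$. Their largest eigenvalue $\mu_0$ satisfies $\mu_0\le\mu$, and the two agree up to relative order $w^2$.

For any number $N$ of doublets, the trial state $X\propto\eta\otimes1_4$ gives

$$
\mu_0\ge4\,\mathrm{tr}\,\eta^2-\frac{\mathrm{tr}\,\eta^4}{\mathrm{tr}\,\eta^2}\ge3\,\mathrm{tr}\,\eta^2 .
$$

For a common coupling, $\mu_0=(4N-1)(1-6\xi)^2$.

For two doublets, let $\eta_\pm$ be the eigenvalues of $\eta$. Form one $O(4)$-singlet pair from each of the two eigen-doublets. On these two states

$$
a_0=-x\begin{pmatrix}3\eta_+^2&4\eta_+\eta_-\\4\eta_+\eta_-&3\eta_-^2\end{pmatrix}. \tag{4.5}
$$

The eigenvalues of this matrix are $\frac12(3\,\mathrm{tr}\,\eta^2\pm\Delta)$, and the larger one is $\mu_0$. Our first limit is

$$
\boxed{\;3\,\mathrm{tr}\,\eta^2+\Delta\le\frac{32\pi\Lambda^2Z^2}{E^2},\qquad \Delta\equiv\sqrt{9(\mathrm{tr}\,\eta^2)^2+28(\det\eta)^2}\;} \tag{4.6}
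$$

To compare with earlier work, write $\eta_\pm=p\pm q$. Then $\Delta^2=64p^4+16p^2q^2+64q^4$, so

$$
\Delta\ge8\max(p^2,q^2),\qquad \mu_0\ge7\max(p^2,q^2).
$$

In any basis $|\eta_{12}|\le|q|$.

MST scan equal diagonal entries $\xi_1$ and an off-diagonal entry $\xi_2$ in the $Z_2$ basis. There $p=1-6\xi_1$ and $|q|=6|\xi_2|$, so that

$$
\big|\xi_1-\tfrac16\big|,\ |\xi_2|\ \le\ 0.447\,Z\Lambda/E . \tag{4.7}
$$

At $E=3$ TeV this leaves less than 1.3% of the square $[-4,4]^2$ for $\Lambda=3$ TeV, and less than 3.5% for $\Lambda=5$ TeV.

The inequality $\mu_0\ge3\,\mathrm{tr}\,\eta^2$ also bounds the kinetic mixing. For $\Lambda=3\,(5)$ TeV it gives $(K_h^2+K_H^2)^{1/2}\le1.7\,(2.6)$, whereas the ghost condition allows about $4.1\,(6.8)$.

HKM chose $E=\Lambda/\sqrt6$. With $Z\approx1$, their amplitude allows $-2.7\le\xi\le3.1$. At the same energy we find $-1.5\le\xi\le1.8$ for one doublet, and $-0.9\le\xi\le1.3$ for two doublets with a common coupling.

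For radion masses of 400 GeV and above, the $S$ and $T$ intervals for $K_r$ quoted in [8] are narrower than ours. As MST point out, those intervals depend on unknown operators at the cutoff. They also leave $\xi_{22}$ free, so the two constraints are complementary.

### 4.2 Constraints Including KK Exchange

KK gauge bosons couple to the brane with strength $g\sqrt{2ky_c}\approx5.6$ [15]. Their exchange is attractive in the singlet channel, while the radion term is repulsive. With one doublet the two can cancel, so a limit that ignores the KK modes is open to doubt. With two doublets we can remove this doubt.

We keep (4.1) as it stands, and evaluate KK exchange at leading order in $v^2/m_{KK}^2$ and in the squared scalar masses over $s$. KK vectors couple to the currents $\sum_a\varphi_a^TT^\alpha\partial_\mu\varphi_a$, where $T^\alpha$ acts only on the index $I$. KK gravitons couple to the stress tensor.

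The curvature term adds $(\partial_\mu\partial_\nu-g_{\mu\nu}\Box)\,\varphi^T\xi\varphi$ to the stress tensor, up to a constant factor. This addition is pure spin zero. It drops out, because the massive graviton propagator between conserved sources is proportional to the spin-two projector.

It follows that $s$-channel KK exchange contributes only to $\ell=1$ and $\ell=2$. In the $t$ and $u$ channels, the exchange preserves the doublet label along each line and is independent of its value. Whatever the KK masses and couplings, it therefore adds to (4.5) a multiple $f(s)$ of the unit matrix.

Such a term cannot change the difference $x\Delta$ between the two eigenvalues. Both eigenvalues must lie in $[-\frac12,\frac12]$, so $x\Delta\le1$. Our second limit is

$$
\boxed{\;\Delta\le32\pi\Lambda^2Z^2/E^2\;} \tag{4.8}
$$

It still bounds every entry of $\eta$, because $\Delta\ge3\,\mathrm{tr}\,\eta^2$. It weakens the limit (4.6) on the size of $\eta$ by at most $\sqrt2$.

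The potential can be eliminated as well. At high energy it adds a constant symmetric matrix to (4.5). Impose unitarity at $E$ and at a lower energy $E_0$, which is still well above the scalar masses. At each energy the traceless part of the $2\times2$ matrix $a_0$ has norm at most $1/2$. The difference of the two traceless parts contains neither $f(s)$ nor the constant matrix, and its norm is $[x(E)-x(E_0)]\Delta/2$. Hence

$$
\Delta\le\frac{64\pi\Lambda^2Z^2}{E^2-E_0^2}, \tag{4.9}
$$

for any KK spectrum and any quartic couplings.

### 4.3 Constraints at Finite Energy

The scalar masses in [8] reach 1 TeV, so a limit that does not expand in $m^2/s$ is useful. We return to the four-dimensional theory (2.1) and scatter only the triplets, which do not mix with the radion. Appendix A shows that their exact tree amplitude is

$$
\mathcal A(\pi_a^I\pi_b^J\to\pi_c^K\pi_d^L)=\delta^{IJ}\delta^{KL}F_{ab,cd}(s)+\delta^{IK}\delta^{JL}F_{ac,bd}(t)+\delta^{IL}\delta^{JK}F_{ad,bc}(u). \tag{4.10}
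$$

The diagonal functions $F_{ab}\equiv F_{ab,ab}$ have the form

$$
F_{ab}(z)=C_{ab}-\frac{\eta_{ab}^2\,z}{\Lambda^2Z^2}+\sum_i\frac{(y^i_{ab})^2}{m_i^2-z}, \tag{4.11}
$$

where the real constants $C_{ab}$ and $y_{ab}^i$ depend on the potential.

Take $s$ above every $m_i^2$, and $t\le0$. Each pole term is then nonnegative at $t$ and nonpositive at $s$, while $C_{ab}$ cancels in the difference. Denoting angular averages by a bar,

$$
\overline{F_{ab}(t)}-F_{ab}(s)\ \ge\ (s-\bar t\,)\,\frac{\eta_{ab}^2}{\Lambda^2Z^2}. \tag{4.12}
$$

A related constructive interference of the poles in $WW$ scattering was noticed in [9]. It remains to express the left side of (4.12) through partial waves.

**Diagonal entries.** Consider $\pi_a\pi_a\to\pi_a\pi_a$. The velocities are $\beta_1=1$ and $\beta_2=(1-4m_A^2/s)^{1/2}$, and $\bar t=-\beta_a^2s/2$. The $s$-waves with isospin 0 and 2 are

$$
a^{(0)}=\frac{\beta_a}{32\pi}\Big[3F_{aa}(s)+2\,\overline{F_{aa}(t)}\Big],\qquad a^{(2)}=\frac{\beta_a}{16\pi}\,\overline{F_{aa}(t)} .
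$$

The combination familiar from Olsson's $\pi\pi$ sum rule [16] gives

$$
\frac{3\beta_a}{16\pi}\Big[\overline{F_{aa}(t)}-F_{aa}(s)\Big]=5a^{(2)}-2a^{(0)}\le\frac72 . \tag{4.13}
$$

**Off-diagonal entry.** We use two inelastic processes related by crossing. In both, superscripts are isospin indices.

- The process $\pi_1^1\pi_1^2\to\pi_2^1\pi_2^2$ has $a_0=\sqrt{\beta_2}\;\overline{F_{12}(t)}/16\pi$. Here $t\le-s(1-\beta_2)^2/4\le0$ and $s-\bar t=s(5+\beta_2^2)/4$.
- The process $\pi_1^1\pi_2^1\to(\pi_1^2\pi_2^2+\pi_1^3\pi_2^3)/\sqrt2$ has $a_0=\sqrt2\,\beta'F_{12}(s)/16\pi$, with $\beta'=1-m_A^2/s$.

The inequality of the means gives $\beta'=(3+\beta_2^2)/4\ge\sqrt{\beta_2}$. Applying $|a_0|\le1/2$ to both processes then yields

$$
\overline{F_{12}(t)}-F_{12}(s)\le\frac{4\pi(2+\sqrt2)}{\sqrt{\beta_2}} . \tag{4.14}
$$

None of the amplitudes used has a pole in the physical region.

Combining (4.12)–(4.14) gives our third limit. For every custodial potential, and at any energy $E$ above $2m_A$ and the three CP-even masses, unitarity requires

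$$
\boxed{\;\eta_{aa}^2\le\frac{112\pi}{3\beta_a(2+\beta_a^2)}\,\frac{\Lambda^2Z^2}{E^2},\qquad \eta_{12}^2\le\frac{16\pi(2+\sqrt2)}{\sqrt{\beta_2}\,(5+\beta_2^2)}\,\frac{\Lambda^2Z^2}{E^2}\;} \tag{4.15}
$$

As an example, take the collider benchmark of [8], with $\tan\beta=1$, $\xi_1=2$, $\xi_2=-3$, $\Lambda=5$ TeV and heavy CP-even masses near 600 GeV. In the Higgs basis $\eta=\mathrm{diag}(7,-29)$ and $Z^2=0.898$. The limit on $\eta_{22}$ becomes

$$
E^2\beta_2(2+\beta_2^2)\le3.14\ \text{TeV}^2 .
$$

For $m_A\le700$ GeV, the left side exceeds $3.8\ \text{TeV}^2$ at $E=1.7$ TeV. No choice of potential keeps this point unitary up to that energy. The $W_L^+W_L^-$ limit alone would allow about 4.8 TeV.

Table 1 collects the limits.

| Limit | $\lvert\eta_{11}\rvert$ | $\lvert\eta_{22}\rvert$ | $\lvert\eta_{12}\rvert$ | Contributions included |
|---|---|---|---|---|
| HKM [9] | 7.1 | none | none | growing terms, $W_L^+W_L^-$ |
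| (4.6) | 4.1 | 4.1 | 2.7 | growing terms, coupled channels |
| (4.8) | 5.8 | 5.8 | 3.5 | also arbitrary KK exchange |
| (4.9), $E_0\ll E$ | 8.2 | 8.2 | 5.0 | also an arbitrary potential |
| (4.15), $m_A\ll E$ | 6.3 | 6.3 | 5.3 | arbitrary potential, exact mass dependence, no KK modes |

*Table 1: Upper limits on the Higgs-basis entries of $\eta=1-6\xi$, in units of $Z\Lambda/E$.*

### 4.4 The Light Higgs

MST observed numerically that mixing has little effect on their fit of the 125 GeV boson. Unitarity gives an analytic bound on its radion content.

By (4.6), $\gamma|\eta_\pm|/Z\le\epsilon$, where $\epsilon\equiv\sqrt{16\pi/3}\;v/E$. Equation (3.3) then gives

$$
Z^2\ge1-\gamma\epsilon Z-\epsilon^2Z^2,\qquad |w|\le\epsilon+\gamma/Z .
$$

For $E=3$ TeV and any $\Lambda\ge3$ TeV, these imply $Z^2>0.87$ and $|w|<0.43$. The ghost condition alone places no upper limit on $|w|$.

The mass matrix in (3.4) maps the vector $(1,w)$ to $(m_r^2/Z^2,0)$. Its inverse therefore maps $(1,0)$ to a multiple of $(1,w)$. In terms of the radion fractions $P_i=Z^2d_i^2$, which sum to one, this says

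$$
\sum_i\frac{P_i}{m_i^4}=(1+w^2)\Big(\sum_i\frac{P_i}{m_i^2}\Big)^2 . \tag{4.16}
$$

Thus $w^2$ is the relative variance of $1/m_i^2$ under the weights $P_i$.

Let $h$ be the lightest state, with $P_h=\sin^2\vartheta\le1/2$. Let $\rho=m_h^2/m_2^2$, where $m_2$ is the next CP-even mass. Replacing the two heavier values of $1/m_i^2$ by their weighted mean lowers the variance. That mean is at most $\rho/m_h^2$, so

$$
|w|\ge\frac{(1-\rho)\tan\vartheta}{\tan^2\vartheta+\rho}.
$$

If $|w|<(1-\rho)/(1+\rho)$, the value $\tan\vartheta=1$ lies between the two roots of this inequality. Then $\tan\vartheta$ is at most the smaller root:

$$
\tan\vartheta\le\frac{2\rho|w|}{1-\rho+\sqrt{(1-\rho)^2-4\rho w^2}} . \tag{4.17}
$$

For $m_2\ge400$ GeV and $|w|<0.43$, the radion fraction of the 125 GeV boson is below 0.23%.

### 4.5 Collider Signals

In (3.1) the gauge fields couple only through $(D\varphi)^2$. Hence $\kappa_1^i$ is the $S_iVV$ coupling relative to the SM. Similarly, $\kappa_2^i$ is the $S_iZA$ and $S_iW^\pm H^\mp$ coupling relative to that of an aligned heavy Higgs.

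Equation (3.3) gives $\delta\varphi=\theta+(\gamma/Z)\,\eta e\,\theta_0$. Orthogonality then yields the exact sum rules

$$
\sum_i\kappa_a^i\kappa_b^i=\delta_{ab}+\frac{\gamma^2\eta_{1a}\eta_{1b}}{Z^2}. \tag{4.18}
$$

The one-doublet case is known [6, 9]. The 0.5% excess quoted in [8] corresponds to $\xi=0$. In general, (4.6) gives

$$
\sum_i(\kappa_1^i)^2-1\le\frac{16\pi v^2}{3E^2},\qquad \sum_i(\kappa_2^i)^2-1\le\frac{16\pi v^2}{7E^2}. \tag{4.19}
$$

At $E=3$ TeV these are 11% and 4.8%, independently of $\Lambda$. Each is attained at leading order in $\gamma$. Mixing with KK gauge bosons lowers the $VV$ couplings [17], and must be added before comparing with data.

We turn to the ratio $\Gamma(b\bar b)/\Gamma(ZZ)$. For an eigenstate of mass $m$, the linearized equation of motion of $\psi$ is

$$
(M^2-m^2)\,\psi=6\gamma m^2\,\xi e\,\delta\chi .
$$

Recall that $\delta\varphi=\psi+\gamma e\,\delta\chi$. In the alignment limit, $M^2=\mathrm{diag}(M_h^2,M_H^2)$, we obtain

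$$
\kappa_1=\gamma d\;\frac{m^2\eta_{11}-M_h^2}{m^2-M_h^2},\qquad \kappa_2=\gamma d\;\frac{m^2\eta_{12}}{m^2-M_H^2}. \tag{4.20}
$$

The coupling to $b$ quarks is $\kappa_1+\zeta_b\kappa_2$, with $\zeta_b=\cot\beta$ in the type-I model and $\zeta_b=-\tan\beta$ in the type-II model. The small factor $\gamma$ cancels in the ratio of widths.

Now let $m>M_H>M_h$, take any unit vector $(n_1,n_2)$, and choose

$$
\eta_{11}=\frac{M_h^2}{m^2}+n_1\Big(1-\frac{M_h^2}{m^2}\Big),\qquad \eta_{12}=n_2\Big(1-\frac{M_H^2}{m^2}\Big),\qquad\eta_{22}=0 . \tag{4.21}
$$

The $\chi$ equation of motion fixes $m_r^2=m^2[1+O(\gamma^2)]$. The resulting state is a radion up to a fraction $O(\gamma^2)$. All entries of $\eta$ are at most one in magnitude, so $\mu_0<10$ and the point lies well inside (4.6) for $E\le\Lambda$.

Nevertheless, $(\kappa_1,\kappa_2)=\gamma d\,(n_1,n_2)$. A heavy Higgs has $(\kappa_1,\kappa_2)=(\cos(\beta-\alpha),-\sin(\beta-\alpha))$. The radion can therefore reproduce the ratios of the $VV$, $f\bar f$, $ZA$ and $W^\pm H^\mp$ widths of a heavy Higgs with any value of $\beta-\alpha$, however large $\Lambda$ is.

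Bulk profiles multiply the direct radion couplings to $ZZ$ and $b\bar b$ by factors $c_V$ and $c_b$ [8, 18]. Shifting $n_1$ by $1-c_V$ and $n_2$ by $(c_V-c_b)/\zeta_b$ restores the same $b\bar b/ZZ$ ratio. As in [8], we have left the coupling to field strengths, suppressed by $1/ky_c$, out of this ratio.

The benchmark of [8] separates the two states because it has $\eta_{12}=0$ in the Higgs basis. In general one must use the absolute rates, or the direct coupling of the radion to gluons [4, 18].

## 5 Conclusions

We have derived unitarity limits on the full curvature-Higgs matrix of the RS model with two doublets. Equation (4.4) is necessary and sufficient for the growing terms of all two-body scalar amplitudes. It confines $1-6\xi$ to a few times $\Lambda/E$, and removes most of the range of couplings scanned previously.

The second doublet also makes the limit robust. KK gauge boson and graviton exchange is blind to the doublet label, so it cannot change the splitting of the singlet eigenvalues. Separately, crossing symmetry gives a bound at finite energy for every custodial potential.

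These are tree-level statements about the model as defined. A tuned brane operator $[\partial_\mu(\phi^T\eta\phi)]^2$ could cancel the leading growth, and a strongly coupled theory is not excluded. The KK-independent limit is a high-energy result, and the finite-energy limit omits KK exchange. We have not combined the two.

Within the allowed region, a mostly Higgs-like 125 GeV boson has a very small radion component if the other CP-even scalars are heavier than 400 GeV. The $VV$ sum rule can exceed one by up to about 11% for $E=3$ TeV. The $b\bar b/ZZ$ ratio of a new scalar does not by itself identify that scalar.

## Appendix A: Triplet Amplitudes

The triplet components of $\psi$, $\varphi$ and $\theta$ coincide. By (3.2), the cubic vertices with two triplets are

$$
\mathcal L_3=\tfrac12\sum_{a,b}\pi_a\!\cdot\!\pi_b\,\sum_i\Big(\tau^i_{ab}\,S_i+\frac{\eta_{ab}\,d_i}{\Lambda}\,\Box S_i\Big),
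$$

where the real constants $\tau^i_{ab}$ come from $W$.

Since $W$ depends on the triplets only through $\pi_a\cdot\pi_b$, there is no vertex with three triplets. The four-triplet vertex comes from $W$ alone and is constant. This gives the structure (4.10), with

$$
F_{ab,cd}(z)=\text{const}+\sum_i\frac{G^i_{ab}(z)\,G^i_{cd}(z)}{m_i^2-z},\qquad G^i_{ab}(z)=\tau^i_{ab}-\frac{z\,d_i\,\eta_{ab}}{\Lambda}.
$$

Define the on-shell couplings $y^i_{ab}=G^i_{ab}(m_i^2)$, so that $G^i_{ab}(z)=y^i_{ab}+(m_i^2-z)\,d_i\eta_{ab}/\Lambda$. Then

$$
\frac{G^i_{ab}(z)^2}{m_i^2-z}=\frac{(y^i_{ab})^2}{m_i^2-z}+\frac{2y^i_{ab}\,d_i\,\eta_{ab}}{\Lambda}+(m_i^2-z)\,\frac{d_i^2\,\eta_{ab}^2}{\Lambda^2}.
$$

Summing over $i$ and using $\sum_id_i^2=1/Z^2$ gives (4.11).
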